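\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\MG}{\mathit{MG}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\dist}{\mathrm{dist}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\title{A Short Proof of the PTAS for Edge Connectivity in Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Each vertex $v$ of an edge-weighted graph has a requirement $r(v)$, and we wish to buy copies of edges, as cheaply as possible, so that any two vertices $u$ and $v$ are joined by $\min\{r(u),r(v)\}$ edge-disjoint paths. Borradaile and Zheng gave an $O(n\log n)$-time approximation scheme for planar graphs with requirements at most three, through a detailed study of triconnected planar graphs. We give a short proof that uses none of this structure and allows requirements up to any constant. We split an optimal solution into trees that can be rerouted independently, and show that one light subgraph approximates all of these trees at once.
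\end{abstract}

\section{Introduction}

Survivable network design asks for a cheap network whose important vertices stay connected when a few edges fail. An instance of the \emph{relaxed $\{0,1,\dots,k\}$-edge-connectivity problem}, or $k$-ECP, is a graph $G$ with non-negative edge weights $w$ and requirements $r:V(G)\to\{0,1,\dots,k\}$. A multiset of edges is \emph{feasible} if it contains $\min\{r(u),r(v)\}$ edge-disjoint $u$-to-$v$ paths for all distinct vertices $u$ and $v$. Every copy of an edge is paid for, and $\OPT$ denotes the least weight of a feasible multiset. The case $k=1$ is the Steiner tree problem.

In general graphs, Jain~\cite{Jain01} gave a 2-approximation for all requirements. In planar graphs, polynomial-time approximation schemes (PTASes) for spanning two-edge connectivity are due to Berger, Czumaj, Grigni and Zhao~\cite{BCGZ05} and to Berger and Grigni~\cite{BG07}. Neuwohner, Traub and Zenklusen~\cite{NTZ25} recently handled spanning subgraphs of any connectivity when the edges are unweighted. For planar $k$-ECP, PTASes running in $O(n\log n)$ time were found by Borradaile, Klein and Mathieu~\cite{BKM09} for $k=1$, by Borradaile and Klein~\cite{BK13} for $k=2$, and by Borradaile and Zheng~\cite{BZ17} for $k=3$.

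We give a simpler proof of the last of these results. The value of $k$ plays no part in the argument, so we state the theorem for every $k$; we know of no earlier PTAS for $k\ge4$.

\begin{theorem}\label{thm:main}
Fix an integer $k\ge1$ and $\epsilon>0$. Given a feasible instance of $k$-ECP on an $n$-vertex planar graph, a feasible solution of weight at most $(1+\epsilon)\OPT$ can be found in $O(n\log n)$ time.
\end{theorem}

Besides Menger's theorem, we rely on four standard tools: the mortar graph~\cite{BKM09}, Klein's contraction theorem~\cite{Klein08}, the Borchers--Du theorem~\cite{BD97}, and an algorithm for Steiner trees with few terminals~\cite{EMV87}. All but the third are also used in~\cite{BZ17}, and none of them concerns edge-disjoint paths. Everything about higher connectivity is proved here. We next describe the algorithm, and then reduce its correctness to two statements about trees.

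\subsection{Overview of the PTAS}

Let $Q$ be the set of \emph{terminals}, the vertices of positive requirement. Write $\st_G(X)$ for the least weight of a tree of $G$ that spans $X$, and let $\tau=\st_G(Q)$. Then $\tau\le\OPT$. We may assume that $G$ is simple and connected, that $|Q|\ge2$, and that $\epsilon\le1/2$. We may also assume that all weights are positive, by contracting edges of weight zero (Observation~\ref{obs:contract}). Whenever we contract, a merged vertex receives the largest requirement of its constituents. Running times hide factors depending on $k$ and $\epsilon$.

The algorithm follows Klein's framework, which rests on the following theorem.

\begin{theorem}[Klein~\cite{Klein08}]\label{thm:klein}
Given an edge-weighted planar graph $J$ and an integer $p\ge1$, one can find in linear time a set $K$ of edges such that $w(K)\le w(J)/p$ and $J/K$ has branchwidth $O(p)$.
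\end{theorem}

\noindent For fixed $p$, a branch decomposition of this width can also be found in linear time~\cite{BT97}.

\begin{description}
\item[Step 1:] Build the \emph{spanner} $G^+$ of Section~\ref{sec:mortar}. It is a connected subgraph of $G$ that contains $Q$ and has weight at most $f(\epsilon)\tau$, for some function $f$.
\item[Step 2:] Apply Theorem~\ref{thm:klein} to $G^+$ with $p=\lceil f(\epsilon)/\epsilon\rceil$, obtaining $K$ with $w(K)\le\epsilon\tau$.
\item[Step 3:] Solve $k$-ECP exactly in $G^+/K$ by the dynamic program of Section~\ref{sec:dp}.
\item[Step 4:] Return this solution together with $k$ copies of each edge of $K$.
\end{description}

The main task is to show that little is lost in Step~1.

\begin{theorem}[Structure Theorem]\label{thm:structure}
Some feasible solution uses only edges of $G^+$ and has weight at most $(1+403k\epsilon)\OPT$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
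Step~1 takes $O(n\log n)$ time and the other steps take linear time. By Observation~\ref{obs:contract}, the output is feasible and its weight exceeds the optimum in $G^+$ by at most $kw(K)\le k\epsilon\OPT$. So its weight is at most $(1+404k\epsilon)\OPT$. Run the algorithm with $\epsilon/(404k)$ in place of $\epsilon$.
\end{proof}

\subsection{Reduction to Steiner trees}

For $U\subseteq V(G)$, let $\hat r(U)$ be the largest requirement in $U$, with $\hat r(\emptyset)=0$, and let
\[
R(U)=\min\{\hat r(U),\ \hat r(V(G)\setminus U)\}.
\]
Note that $R(U)$ depends only on $U\cap Q$. Let $\delta_H(U)$ be the multiset of edges of $H$ with exactly one end in $U$. By Menger's theorem,
\begin{equation}\label{eq:cut}
H\text{ is feasible}\iff |\delta_H(U)|\ge R(U)\text{ for every }U\subseteq V(G).
\end{equation}
Since $R\le k$, copies of an edge beyond the $k$th can always be discarded.

We say that $U$ \emph{splits} a set $X$ if $X$ has a vertex in $U$ and a vertex outside $U$. We say that an edge set \emph{connects} $X$ if it contains a path between any two vertices of $X$. The first of our two statements holds in every graph, planar or not, and is proved in Section~\ref{sec:decomposition}.

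\begin{theorem}[Decomposition Theorem]\label{thm:decomposition}
There are sets $X_1,\dots,X_m\subseteq Q$, not necessarily distinct, such that $\sum_i\st_G(X_i)\le\OPT$ and every $U\subseteq V(G)$ splits $X_i$ for at least $R(U)$ indices $i$.
\end{theorem}

It therefore suffices to buy a separate Steiner tree for each $X_i$. The usual guarantee for the spanner is not enough for this: it has an additive error $O(\epsilon\tau)$, which we cannot afford $m$ times. The second statement, proved in Section~\ref{sec:spanner}, confines the additive error to a single set $Z$ that serves all trees.

\begin{theorem}[Spanner Theorem]\label{thm:spanner}
There is a set $Z\subseteq E(G^+)$ with $w(Z)\le400\epsilon\tau$ and the following property. For every $X\subseteq Q$ there is a set $F\subseteq E(G^+)$ such that $F\cup Z$ connects $X$ and $w(F)\le(1+3\epsilon)\st_G(X)$.
\end{theorem}

\begin{proof}[Proof of the Structure Theorem]
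Take $X_1,\dots,X_m$ from Theorem~\ref{thm:decomposition} and corresponding sets $F_1,\dots,F_m$ from Theorem~\ref{thm:spanner}. Let $H$ consist of $F_1,\dots,F_m$ and $k$ copies of $Z$, with multiplicities added. Then
\[
w(H)\le(1+3\epsilon)\OPT+400k\epsilon\tau\le(1+403k\epsilon)\OPT.
\]
We check~\eqref{eq:cut} for a set $U$. If an edge of $Z$ leaves $U$, then $|\delta_H(U)|\ge k\ge R(U)$. Otherwise, whenever $U$ splits $X_i$, some edge of $F_i$ leaves $U$. This happens for at least $R(U)$ indices $i$.
\end{proof}

\paragraph*{Relation to earlier work}
The Decomposition Theorem is essentially known. It follows from the reduction lemma for element connectivity of Hind and Oellermann~\cite{HO96} and Chekuri and Korula~\cite{CK09}, and also from the hypergraph splitting-off theorem of B\'erczi, Chandrasekaran, Kir\'aly and Kulkarni~\cite{BCKK24}; see~\cite{CCK25} for the link between the two. Feldmann, Mukherjee and van Leeuwen~\cite{FML21} used such a decomposition into trees to obtain parameterized algorithms for survivable network design. We include a direct proof of the case we need. The spanner is that of~\cite{BKM09}, with more portals.

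Our contribution is the Spanner Theorem and its combination with the decomposition. Borradaile and Zheng work with the trees in which an optimal solution meets each brick, and need their Tree Cycle and Connectivity Separation Theorems to show that these trees can be exchanged. We choose the trees before looking at the embedding and let their replacements cross and overlap. Those two theorems are then unnecessary, as are ear decompositions, removable edges and the cleaving of vertices.

\section{Connectivity basics}\label{sec:basics}

\subsection{Contracting cheap edges}

\begin{observation}\label{obs:contract}
Let $K\subseteq E(G)$. A feasible solution for $G$, with its edges in $K$ removed, is feasible for $G/K$. A feasible solution for $G/K$, with $k$ copies of $K$ added, is feasible for $G$.
\end{observation}

\begin{proof}
The vertex sets of $G/K$ correspond to the sets $U\subseteq V(G)$ that no edge of $K$ leaves, and the correspondence preserves both $R$ and the edges that leave. For any other $U$, the copies of $K$ alone satisfy~\eqref{eq:cut}.
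\end{proof}

\subsection{The reduction lemma}

Let $L$ be a graph whose nodes are the terminals $Q$ and some further nodes, called \emph{links}. For a node set $A$, write $R(A)=R(A\cap Q)$. A \emph{separation} of $L$ is a partition $(A,C,B)$ of its nodes into possibly empty sets, such that $C$ contains only links and no edge joins $A$ to $B$. In a separation, $R(A)=R(B)$. Call $L$ \emph{sound} if $|C|\ge R(A)$ for every separation. Contracting an edge between two links produces a link.

The next lemma is a form of the reduction lemma, and the proof is a version of the uncrossing argument of Chekuri and Korula~\cite{CK09}.

\begin{lemma}\label{lem:reduction}
If $L$ is sound and $xy$ is an edge between two links, then $L-xy$ or $L/xy$ is sound.
\end{lemma}

\begin{proof}
Suppose neither is. Then $L-xy$ has a separation $(A_1,C_1,B_1)$ with $|C_1|<R(A_1)$. A violating separation of $L/xy$ has the merged node in its middle part, since otherwise undoing the contraction would give a violating separation of $L$. So $L$ has a separation $(A_2,C_2,B_2)$ with $x,y\in C_2$ and $|C_2|\le R(A_2)$.

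Let $N(D)$ be the set of nodes outside $D$ with a neighbor in $D$. Consider $D=A_1\cap A_2$ and $D'=B_1\cap B_2$. Neither contains $x$ or $y$, so $N(D)$ and $N(D')$ are the same in $L$ and in $L-xy$. A node of $N(D)$ is in neither $B_1$ nor $B_2$, and is not in both $A_1$ and $A_2$, so it is in $C_1\cup C_2$. The same conclusion holds for $N(D')$. A node of $N(D)\cap N(D')$ is in none of $A_1,A_2,B_1,B_2$, so it is in $C_1\cap C_2$. Hence
\[
|N(D)|+|N(D')|\le|C_1|+|C_2|<R(A_1)+R(A_2).
\]
Since $N(D)$ and $N(D')$ contain only links, soundness of $L$ gives $|N(D)|\ge R(D)$ and $|N(D')|\ge R(D')$. This proves the first inequality below; exchanging $A_2$ and $B_2$ proves the second.
\begin{align}
R(A_1\cap A_2)+R(B_1\cap B_2)&<R(A_1)+R(A_2),\label{eq:first}\\
R(A_1\cap B_2)+R(B_1\cap A_2)&<R(A_1)+R(A_2).\label{eq:second}
\end{align}

Let $z$ be a terminal of largest requirement. By symmetry, assume $z\in B_1\cap B_2$. For $i=1,2$ we have $R(A_i)>0$, so $A_i$ contains a terminal $u_i$ with $r(u_i)=R(A_i)$. Any set $D$ that contains exactly one of $z$ and $u_i$ has $R(D)\ge R(A_i)$.

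If $u_1\in B_2$ and $u_2\in B_1$, then $A_1\cap B_2$ contains $u_1$ but not $z$, and $B_1\cap A_2$ contains $u_2$ but not $z$. This contradicts~\eqref{eq:second}. Otherwise $A_1\cap A_2$ contains some $u_i$ but not $z$, while $B_1\cap B_2$ contains $z$ but not $u_{3-i}$. This contradicts~\eqref{eq:first}.
\end{proof}

\section{Proof of the Decomposition Theorem}\label{sec:decomposition}

Let $H$ be an optimal solution. Form $L$ with one link for each copy of an edge in $H$. Join two links if their edges share an end, and join a link to each terminal that is an end of its edge.

This graph is sound. Indeed, if $(A,C,B)$ is a separation with $R(A)=j>0$, then there are terminals $u\in A$ and $v\in B$ of requirement at least $j$, and $H$ contains $j$ edge-disjoint $u$-to-$v$ paths. Listing the edges of these paths gives $j$ $u$-to-$v$ paths in $L$ with no link in common, and each of them meets $C$.

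Apply Lemma~\ref{lem:reduction} repeatedly, keeping $L$ sound, until no two links are adjacent. Each link represents the edges of $H$ that have been merged into it. Deletion and contraction both preserve the following invariant: the links represent edge-disjoint connected subgraphs of $H$, adjacent links represent subgraphs with a common vertex, and the subgraph of a link contains every terminal adjacent to that link. So if $X_1,\dots,X_m\subseteq Q$ are the neighborhoods of the final links, then $\sum_i\st_G(X_i)\le w(H)=\OPT$.

Given $U\subseteq V(G)$, let $C$ be the set of links whose neighborhoods are split by $U$. Let $A$ consist of $U\cap Q$ and the links with all neighbors in $U$, and let $B$ consist of the remaining nodes. Every edge of the final graph joins a terminal to a link, so $(A,C,B)$ is a separation. Therefore $|C|\ge R(A)=R(U)$. \qed

\section{Analysis of the spanner}\label{sec:spanner}

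This section deals only with Steiner trees; the requirements play no further role in it.

\subsection{Mortar graph and portals}\label{sec:mortar}

Fix a plane embedding of $G$, and let $\MG$ be a connected subgraph. Each face of $\MG$ with an edge of $G$ in its interior defines a \emph{brick} $B$: the part of $G$ drawn in that face, together with the facial walk $\partial B$. Vertices and edges that the walk repeats are duplicated, so that $\partial B$ is a cycle. Identifying the duplicates maps a connected subgraph of $B$ to a connected subgraph of $G$ of no greater weight, and we do this without comment. The bricks have total size $O(n)$, and $\sum_Bw(\partial B)\le2w(\MG)$.

A path $P$ is \emph{$\alpha$-short in $B$} if $\dist_P(x,y)\le(1+\alpha)\dist_B(x,y)$ for all vertices $x,y$ of $P$. Let $\kappa=4\epsilon^{-2}(1+\epsilon^{-1})$. We use the following properties of the \emph{mortar graph}.

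\begin{theorem}[{\cite[Lemmas 6.6, 6.9 and 6.10]{BKM09}}]\label{thm:mortar}
In $O(n\log n)$ time one can find a connected subgraph $\MG$ that contains $Q$ and has weight at most $9\tau/\epsilon$, such that the boundary of each brick $B$ is a concatenation of four paths $W_B,S_B,E_B,N_B$ (west, south, east, north) with these properties.
\begin{description}
\item[(M1)] $N_B$ is $0$-short in $B$, and each proper subpath of $S_B$ is $\epsilon$-short in $B$.
\item[(M2)] There is a set $A_B$ of at most $\kappa+1$ vertices of $S_B$ such that each vertex $x$ of $S_B$ other than its eastern end satisfies $\dist_B(x,A_B)\le\epsilon\,\dist_B(x,N_B)$.
\item[(M3)] $\sum_B\bigl(w(W_B)+w(E_B)\bigr)\le2\epsilon\tau$.
\end{description}
\end{theorem}

\noindent In the notation of~\cite{BKM09}, $A_B=\{s_0,\dots,s_t\}$, and (M3) counts each supercolumn once for each of its two bricks. Let $S_B^\circ$ be $S_B$ without its eastern end. We call $W_B,S_B^\circ,E_B,N_B$ the \emph{sides} of $B$. They cover the vertices of $\partial B$, and $S_B^\circ$ is $\epsilon$-short.

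Set
\[
q=2^{\lceil1/\epsilon\rceil}\ge4,\qquad
\eta_B=\frac{\epsilon^2\,w(\partial B)}{\kappa+2},\qquad
\sigma_B=\frac{\epsilon\,\eta_B}{2q}.
\]
Walk once around $\partial B$. Make the first vertex a \emph{portal}, and make a later vertex a portal whenever the distance walked since the last portal exceeds $\sigma_B$. Every boundary vertex is then within $\sigma_B$ of a portal along $\partial B$, and there are at most $\theta=1+2q(\kappa+2)/\epsilon^3$ portals.

Let $B^+$ be the union of $\partial B$ and a minimum Steiner tree in $B$ for each subset of the portals. The spanner is
\[
G^+=\MG\cup\bigcup_BB^+.
\]
Each of the trees in $B$ weighs at most $w(\partial B)$, so $w(G^+)\le f(\epsilon)\tau$ with $f(\epsilon)=9(1+2^{\theta+1})/\epsilon$. A minimum Steiner tree for a constant number of vertices of $\partial B$ can be found in $O(|B|\log|B|)$ time~\cite{EMV87}, so the construction takes $O(n\log n)$ time.

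The portals are used only through the following inequality:
\begin{equation}\label{eq:portal}
\st_{B^+}(X)\le\st_B(X)+\epsilon\eta_B\qquad\text{for all }X\subseteq V(\partial B)\text{ with }|X|\le q.
\end{equation}
To see it, join each vertex of $X$ along $\partial B$ to a portal, at total weight at most $q\sigma_B$. These portals have a Steiner tree of weight at most $\st_B(X)+q\sigma_B$, and $B^+$ contains one that is no heavier. That tree and the joining paths connect $X$, and $2q\sigma_B=\epsilon\eta_B$.

\subsection{Small sets in a brick}

The error in~\eqref{eq:portal} is harmless unless $\st_B(X)<\eta_B$. Such a set either lies along one short side or lies in one of a few small balls, and we can afford to connect all boundary vertices of each ball in advance.

\begin{lemma}\label{lem:brick}
Each brick $B$ has a set $Z_B\subseteq E(B^+)$ with
\[
w(Z_B)\le20\epsilon^2w(\partial B)+11\bigl(w(W_B)+w(E_B)\bigr)
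\]
and the following property. For every $X\subseteq V(\partial B)$ with $|X|\le q$, there is a set $F\subseteq E(B^+)$ such that $F\cup Z_B$ connects $X$ and $w(F)\le(1+\epsilon)\st_B(X)$.
\end{lemma}

\begin{proof}
Write $\eta=\eta_B$. Consider the following balls in the metric of $B$:
\begin{itemize}
\item a ball of radius $2\eta$ about each vertex of $A_B$;
\item a ball of radius $\eta+w(W_B)$ about one vertex of $W_B$;
\item a ball of radius $\eta+w(E_B)$ about one vertex of $E_B$.
\end{itemize}
Their radii sum to at most $2(\kappa+2)\eta+w(W_B)+w(E_B)=2\epsilon^2w(\partial B)+w(W_B)+w(E_B)$.

Start $Z_B$ with the edges of $W_B$ and $E_B$. For each ball, with radius $\rho\ge\eta$ and set of boundary vertices $Y$, add three subgraphs.
\begin{enumerate}
\item The minimal subpath of $N_B$ containing $Y\cap N_B$. Its ends are at distance at most $2\rho$ in $B$, so by (M1) it weighs at most $2\rho$.
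\item The minimal subpath of $S_B^\circ$ containing $Y\cap S_B^\circ$. Likewise it weighs at most $2(1+\epsilon)\rho\le3\rho$.
\item A minimum tree of $B^+$ spanning one vertex of $Y$ from each side that $Y$ meets. These at most four vertices are within $\rho$ of the center, so by~\eqref{eq:portal} the tree weighs at most $4\rho+\epsilon\eta\le5\rho$.
\end{enumerate}
Now $Z_B$ connects the boundary vertices of each ball. Each ball contributes at most $10\rho$, which gives the bound on $w(Z_B)$.

Let $X\subseteq V(\partial B)$ with $|X|\le q$. Any two vertices of $X$ are at distance at most $\st_B(X)$ in $B$. There are three cases.

\smallskip\noindent\textbf{Case 1: $\st_B(X)\ge\eta$.} By~\eqref{eq:portal}, $B^+$ contains a tree $F$ spanning $X$ of weight at most $(1+\epsilon)\st_B(X)$.

\smallskip\noindent\textbf{Case 2: $X$ lies in $N_B$ or lies in $S_B^\circ$.} Let $F$ be the minimal subpath of that side containing $X$. Its ends are in $X$, so $w(F)\le(1+\epsilon)\st_B(X)$ by (M1).

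\smallskip\noindent\textbf{Case 3: neither case applies.} Then $X$ has diameter less than $\eta$. If $X$ meets $W_B$ or $E_B$, it lies in the ball of that side. If not, $X$ contains both a vertex $x$ of $S_B^\circ$ and a vertex of $N_B$, so $\dist_B(x,N_B)<\eta$. By (M2), some $a\in A_B$ is within $\eta$ of $x$, and $X$ lies in the ball about $a$. Either way $Z_B$ connects $X$, and we take $F=\emptyset$.
\end{proof}

\subsection{Proof of the Spanner Theorem}

We pass from small sets to arbitrary sets with the following theorem.

\begin{theorem}[Borchers and Du~\cite{BD97}]\label{thm:bd}
Let $Y$ be a set of vertices of a connected edge-weighted graph $B$, and let $h\ge1$ be an integer. There are sets $Y_1,\dots,Y_\ell\subseteq Y$, each of size at most $2^h$, that form a connected hypergraph on $Y$ and satisfy $\sum_j\st_B(Y_j)\le(1+1/h)\st_B(Y)$.
\end{theorem}

Let $Z=\bigcup_BZ_B$. By Lemma~\ref{lem:brick} and Theorem~\ref{thm:mortar},
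\[
w(Z)\le20\epsilon^2\cdot\frac{18\tau}{\epsilon}+11\cdot2\epsilon\tau\le400\epsilon\tau.
\]

Let $X\subseteq Q$, and let $T$ be a minimum Steiner tree for $X$ in $G$. Its leaves are in $X$, hence in $\MG$. Cut $T$ at every vertex of $\MG$. This partitions its edges into subtrees whose leaves are in $\MG$ and whose internal vertices are not. Each subtree is either an edge of $\MG$ or lies in a single brick, with its leaves on the boundary of that brick.

Put the subtrees of the first kind into $F$. For a subtree $T'$ in a brick $B$, with leaf set $Y$, apply Theorem~\ref{thm:bd} with $h=\lceil1/\epsilon\rceil$. Then apply Lemma~\ref{lem:brick} to each $Y_j$, and add the resulting edge sets to $F$. Together with $Z$ they connect every $Y_j$, and so they connect $Y$. Their total weight is at most
\[
(1+\epsilon)\sum_j\st_B(Y_j)\le(1+\epsilon)^2\st_B(Y)\le(1+3\epsilon)w(T').
\]
The subtrees meet one another, and meet $X$, only in their leaves. Hence $F\cup Z$ connects $X$, and $w(F)\le(1+3\epsilon)w(T)$. \qed

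\paragraph*{Dependence on $\epsilon$}
Our number of portals is exponential in $1/\epsilon$, whereas in~\cite{BZ17} it is polynomial. This affects only the constant hidden in Theorem~\ref{thm:main}, and a stronger tool avoids it. Theorem~1.7 of Pilipczuk, Pilipczuk, Sankowski and van Leeuwen~\cite{PPSL14} finds, in $O(|B|\log|B|)$ time, a subgraph $B^+\supseteq\partial B$ of weight $\mathrm{poly}(1/\epsilon)\,w(\partial B)$ that satisfies~\eqref{eq:portal} for sets $X$ of every size. With this $B^+$, Lemma~\ref{lem:brick} holds for all $X\subseteq V(\partial B)$, Theorem~\ref{thm:bd} is not needed, and both $f(\epsilon)$ and the branchwidth in Step~2 are polynomial in $1/\epsilon$.

\section{Dynamic programming over a branch decomposition}\label{sec:dp}

It remains to carry out Step~3. We record cut values on each separator, in the spirit of mimicking networks~\cite{HKNR98,CDL21}.

A rooted \emph{branch decomposition} of a graph $J$ is a binary tree whose leaves are the edges of $J$. Each node corresponds to a \emph{cluster} $F$, the set of edges below it. Let $V(F)$ be the set of ends of edges of $F$, and let $\partial F$ be the set of those that are also ends of edges outside $F$. The \emph{width} is the largest value of $|\partial F|$.

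\begin{lemma}\label{lem:dp}
Fix $k$ and $b$. Given a connected graph $J$ and a branch decomposition of width at most $b$, $k$-ECP on $J$ can be solved exactly in linear time.
\end{lemma}

\begin{proof}
Let $H$ be a multiset of edges of a cluster $F$, with multiplicities at most $k$. Its \emph{signature} is the function $s_H$ defined, for $Y\subseteq\partial F$ and $0\le i,j\le k$, by
\[
s_H(Y,i,j)=\min\Bigl(\{k\}\cup\bigl\{|\delta_H(U)|:\ U\subseteq V(F),\ U\cap\partial F=Y,\ \hat r(U)\ge i,\ \hat r(V(F)\setminus U)\ge j\bigr\}\Bigr).
\]
A cluster has at most $(k+1)^{(k+1)^22^b}$ signatures, which is a constant. At the root $\partial F=\emptyset$, and by~\eqref{eq:cut} $H$ is feasible exactly when $s_H(\emptyset,j,j)\ge j$ for $j=1,\dots,k$.

Let $F$ have children $F_1$ and $F_2$, and let $H_1$ and $H_2$ be the corresponding parts of $H$. We have $V(F_1)\cap V(F_2)=\partial F_1\cap\partial F_2$ and $\partial F\subseteq\partial F_1\cup\partial F_2$. A set $U\subseteq V(F)$ therefore amounts to a pair of sets $U_1\subseteq V(F_1)$ and $U_2\subseteq V(F_2)$ that agree on $\partial F_1\cap\partial F_2$. Cut sizes add over such a pair, and values of $\hat r$ combine by taking the maximum. So $s_H(Y,i,j)$ is the minimum of $k$ and the sums
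\[
s_{H_1}(Y'\cap\partial F_1,i_1,j_1)+s_{H_2}(Y'\cap\partial F_2,i_2,j_2)
\]
over all $Y'\subseteq\partial F_1\cup\partial F_2$ with $Y'\cap\partial F=Y$ and all indices with $\max\{i_1,i_2\}\ge i$ and $\max\{j_1,j_2\}\ge j$. In particular, $s_{H_1}$ and $s_{H_2}$ determine $s_H$.

For each cluster and each signature, store the least weight of a multiset with that signature. At a leaf, try the $k+1$ multiplicities of its edge. At any other node, try all pairs of entries of the two children. Each node takes constant time. An optimal solution is recovered by tracing back from the cheapest feasible signature at the root.
\end{proof}

\end{document}
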